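\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kk}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Cu}{Cu}

\begin{document}

\title{Extensions, stable rank one, and reduction to dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
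We prove that a separable, $\cZ$-stable, locally subhomogeneous C$^*$-algebra is an inductive limit of one-dimensional noncommutative CW complexes if and only if it has stable rank one and all its quotients have torsion-free $\Kk_0$-group. Nothing is assumed about ideals, projections, or the dimension of the original building blocks. We also show that the class of such inductive limits is closed under extensions of stable rank one, and under forming $\CC(X)$-algebras of stable rank one over finite-dimensional spaces. In particular, it contains every separable type I algebra of stable rank one. As an application, all of these algebras are classified by the augmented Cuntz semigroup when their $\Kk_1$-group vanishes.
\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup of a C$^*$-algebra is most accessible when the algebra is assembled from one-dimensional pieces. Antoine, Perera and Santiago computed it in \cite{APS} for a range of pullbacks and $\CC(X)$-algebras of low dimension, among them the one-dimensional noncommutative CW complexes (NCCW complexes) of \cite{ELP}. Robert proved in \cite{Rob} that a variant of this semigroup classifies the inductive limits of those complexes that have trivial $\Kk_1$-group, whatever their ideal structure.

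Let $\cN$ be the class of sequential inductive limits of one-dimensional NCCW complexes. To apply these results one has to recognise the members of $\cN$, which need not be given in this form. There are two evident restrictions: an algebra in $\cN$ has stable rank one, and its quotients have torsion-free $\Kk_0$-groups. For an approximately subhomogeneous algebra, the problem is to reduce the dimension of the building blocks.

Reduction theorems have a long history in Elliott's programme. For AH algebras with restricted dimension growth they were proved by Dadarlat and Gong in real rank zero (\cite{D95}, \cite{G97}), by Gong in the simple case (\cite{G02}), and by Gong, Jiang, Li and Pasnicu under the ideal property (see, e.g., \cite{GJLP}). For simple $\cZ$-stable algebras, where $\cZ$ is the Jiang--Su algebra, one can combine the classification theorem with Elliott's models (\cite{Ell}, see also \cite{Th09}). The results known to us that allow arbitrary ideals require the K-theory to vanish. Santiago \cite{San} and Elliott, Niu, Santiago and Tikuisis \cite{ENST} showed that $A\otimes\cW\in\cN$ for every separable locally subhomogeneous $A$, where $\cW$ is the Razak--Jacelon algebra. Tensoring with $\cZ$ is not enough: by \cite{Tik}, even the algebra $\CC(X,\mathcal Q)$, with $\mathcal Q$ the universal UHF algebra, admits no approximation by subhomogeneous algebras of dimension less than $\dim X$.

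In this paper we show that, for $\cZ$-stable algebras, the two evident restrictions are the only ones. Our main result is Theorem \ref{thm:main}:
\begin{quote}
\emph{A separable, $\cZ$-stable, locally subhomogeneous C$^*$-algebra $A$ belongs to $\cN$ if and only if it has stable rank one and $\Kk_0(A/I)$ is torsion-free for every ideal $I$.}
\end{quote}

Section 2 deals with extensions. We prove in Theorem \ref{thm:ext} that an extension of algebras in $\cN$ is in $\cN$ as soon as it has stable rank one. Results of this kind in real rank zero are due to Lin and R\o rdam \cite{LR} and to Dadarlat and Loring \cite{DL}; see also \cite{LZ}. It follows that $\cN$ is closed under surjective pullbacks and contains all separable type I algebras of stable rank one. Section 3 gives the corresponding permanence result for $\CC(X)$-algebras. Neither section uses $\cZ$-stability.

The main theorem is proved in Section 4, in two steps. First we show that a finite subset of $A$ can be approximated by an algebra in $\cN$ after adding finite-dimensional representations, each supported on a prescribed ideal. Then we fit the added representations inside $A\otimes\cZ$. For this we make the first approximation tracially small, and let a copy of $A\otimes\cW$ fill up the rest. The extension theorem joins the two parts. A splitting into a tracially large and a tracially small part was used by Tikuisis and Winter \cite{TiW} to bound decomposition rank.

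Section 5 contains applications, including the classification by the Cuntz semigroup of all the above algebras that have trivial $\Kk_1$-group. We do not know whether local subhomogeneity can be replaced in the main theorem by nuclearity and the Universal Coefficient Theorem (UCT) for all ideals. Corollary \ref{cor:nuclear} shows that it can when the primitive ideal space is finite, or is Hausdorff and finite-dimensional. The KK-theoretic part of the first step is deferred to Section 6, which depends only on Sections 1 and 2.

\section{Preliminary results and definitions}

Homomorphisms preserve adjoints, and ideals are closed and two-sided. We write $A^\sim$ for the forced unitisation of $A$, and $A_\infty=\ell^\infty(A)/c_0(A)$, which contains $A$ as the constant sequences. We fix a separable infinite-dimensional Hilbert space $\cH$, and write $\K(X)$ for the compact operators on a Hilbert module $X$. An algebra is \emph{locally approximated} by a class if each finite subset lies arbitrarily close to a subalgebra in the class. \emph{Locally subhomogeneous} means locally approximated by subhomogeneous algebras.

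\subsection{Stable rank one}

Stable rank one passes to hereditary subalgebras, quotients, stabilisations, inductive limits and sequence algebras. If $I$ is an ideal of $A$, then $A$ has stable rank one if and only if $I$ and $A/I$ do and the index map $\Kk_1(A/I)\to\Kk_0(I)$ vanishes (\cite[Proposition 4]{LR}). In that case unitaries of $(A/I)^\sim$ lift to $A^\sim$.

Let $A$ have stable rank one. Then $\Kk_0(B)\to\Kk_0(A)$ is injective for every hereditary subalgebra $B$. Also, by cancellation of projections, $\Kk_0(A_\infty)$ embeds in $\prod\Kk_0(A)/\bigoplus\Kk_0(A)$. Hence, if $\Kk_0(A)$ is torsion-free, so are $\Kk_0(B)$ and $\Kk_0(A_\infty)$.

\subsection{One-dimensional NCCW complexes}

By a \emph{complex} we mean a one-dimensional NCCW complex, that is, an algebra
\begin{equation}\label{eq:nccw}
N=\{(g,a)\in\CC([0,1],R_1)\oplus R_0\mid g(0)=\phi_0(a),\ g(1)=\phi_1(a)\},
\end{equation}
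where $R_0,R_1$ are finite-dimensional and $\phi_0,\phi_1\colon R_0\to R_1$ are homomorphisms, not necessarily unital. Complexes are semiprojective (\cite{ELP}). This has the following consequences (see \cite{Lor}, \cite{Bl16}).
\begin{enumerate}[{\rm (S1)}]
\item A homomorphism $N\to\prod B_n/\bigoplus B_n$ lifts to $\prod B_n$.
\item A homomorphism $N\to\varinjlim B_n$ is a point-norm limit of homomorphisms that factor through some $B_n$. If the connecting maps are surjective, it factors through some $B_n$.
\item Homomorphisms $N\to B$ that are close enough on a large enough finite set are joined by a path that is as nearly constant as we wish on a given finite set. The estimates do not depend on $B$.
\end{enumerate}

We call a C$^*$-algebra \emph{one-dimensional} if it is separable and subhomogeneous and, for each $k$, the space of classes of $k$-dimensional irreducible representations has dimension at most one. This property passes to quotients and matrix algebras. By the sum theorem of dimension theory it also passes to hereditary subalgebras and extensions.

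\begin{lemma}\label{lem:basic}
\begin{enumerate}[{\rm (i)}]
\item A separable C$^*$-algebra is in $\cN$ if and only if it is locally approximated by one-dimensional algebras.
\item The class $\cN$ is closed under finite direct sums, quotients, hereditary subalgebras and stable isomorphism.
\item Algebras in $\cN$ are nuclear, satisfy the UCT, and have stable rank one and torsion-free $\Kk_0$-group.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Quotients of complexes are one-dimensional. Conversely, a unital one-dimensional algebra is locally approximated by complexes, by \cite[Theorem C and Remark 2.2]{ENST}. The non-unital case follows, since the kernel of a character of a complex is a complex. Finally, a separable algebra that is locally approximated by complexes is an inductive limit of complexes, by semiprojectivity (\cite[Theorem 3.9]{Th}).

(ii). By (i), only hereditary subalgebras need comment. Let $B\subseteq A$ be hereditary, with $A\in\cN$, and let $\cF\subseteq B$ be finite. Take a positive contraction $e\in B$ such that $e^{1/2}fe^{1/2}$ is close to $f$ for $f\in\cF$. Given $\eta>0$, take a one-dimensional $N\subseteq A$ that almost contains $\cF$ and contains a positive contraction $d$ with $\|d-e\|<\eta$. By \cite[Proposition 1]{RS} there is $y\in A$ with $y^*y=(d-\eta)_+$, $yy^*\in B$ and $\|y-e^{1/2}\|=O(\eta^{1/2})$. The map $|y|n|y|\mapsto yny^*$ embeds the one-dimensional algebra $\overline{|y|N|y|}$ in $B$, and its image almost contains $\cF$.

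(iii). These properties hold for complexes and pass to inductive limits.
\end{proof}

\begin{definition}
A finite subset $\cF$ of a C$^*$-algebra $E$ is \emph{$\epsilon$-approximable} in $E$ if there is a subalgebra $N\in\cN$ of $E$ with $\operatorname{dist}(f,N)<\epsilon$ for all $f\in\cF$.
\end{definition}

One may always take $N$ to be a homomorphic image of a complex. The property is preserved by homomorphisms. By (S1), a subset of $E$ that is $\epsilon$-approximable in $E_\infty$ is $\epsilon$-approximable in $E$.

\subsection{Split extensions}

Given a homomorphism $\lambda\colon C\to\M(G)$, let $G\rtimes C$ be the associated split extension of $C$ by $G$. Its elements are the formal sums $g+c$, multiplied according to $cg=\lambda(c)g$ and $gc=g\lambda(c)$. Its norm is $\max(\|g+\lambda(c)\|,\|c\|)$.

\begin{lemma}\label{lem:cyl}
Let $\theta\colon R\to R'$ be a homomorphism of finite-dimensional algebras. Let $G\rtimes R'$ be a split extension, and let $R$ act on $G$ through $\theta$. Let $N$ be a complex, let $\beta\colon N\to G\rtimes R'$ be a homomorphism, and let $\beta'\colon N\to R'$ be its second component. Then
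\[
N'=\{(n,g,z)\in N\oplus\CC([0,1],R')\oplus R\mid g(1)=\beta'(n),\ g(0)=\theta(z)\}
\]
is a complex, and there is a homomorphism $\tilde\beta\colon N'\to(G\rtimes R)_\infty$ such that:
\begin{enumerate}[{\rm (i)}]
\item $\tilde\beta(n,0,0)=\beta(n)$ whenever $\beta'(n)=0$;
\item if the image of $x\in G\rtimes R$ in $G\rtimes R'$ is within $\epsilon$ of $\beta(N)$, then $x$ is within $2\epsilon$ of $\tilde\beta(N')$.
\end{enumerate}
\end{lemma}
\begin{proof}
After subdividing the edges of $N$, the map $\beta'$ factors through the vertex algebra. Hence $N'$ is a complex. By averaging, choose a sequence $(e_j)$ of positive contractions in $G$ that commute with $R'$ and act asymptotically as a unit on the separable subalgebra generated by $(\beta-\beta')(N)$. For $g\in\CC([0,1],R')$, functional calculus gives $g(e_j)\in G\rtimes R'$, and $g(e_j)-g(0)\in G$. Put
\[
\tilde\beta_j(n,g,z)=\big(\beta(n)-\beta'(n)\big)+\big(g(e_j)-g(0)+z\big).
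\]
The second bracket is a homomorphism into $G\rtimes R$, and asymptotically it multiplies $(\beta-\beta')(N)$ as $g(1)=\beta'(n)$ does. Hence $(\tilde\beta_j)$ defines a homomorphism $\tilde\beta$, and (i) is clear.

For (ii), let $z$ be the component of $x$ in $R$, and let $\beta(n)$ be within $\epsilon$ of the image $x'$ of $x$. Let $g$ be the linear path from $\theta(z)$ to $\beta'(n)$. Then
\[
\tilde\beta_j(n,g,z)-x=(\beta(n)-x')-(1-e_j)(\beta'(n)-\theta(z))
\]
is an element of $G$ of norm at most $2\|\beta(n)-x'\|$.
\end{proof}

\subsection{Absorbing representations}

Let $C$ be separable and nuclear. We call a representation $\lambda\colon C\to\cB(\cH)$ \emph{standard} if it is faithful, has infinite multiplicity, and has infinite-dimensional null space. Its restriction to any nuclear subalgebra is again standard. If $I$ is a separable C$^*$-algebra, we also write $\lambda$ for the representation $\lambda\otimes1$ on the Hilbert $I$-module $\cH\otimes I$. This representation is absorbing, by \cite[Theorem 6]{Kas}. We need three well-known consequences (see \cite[Theorem 3.8]{DE} and \cite[Section 5]{CGSTW}).
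\begin{enumerate}[{\rm (A1)}]
\item Let $Y$ be a countably generated Hilbert $I$-module, and let $\tau\colon C\to\mathcal L(Y)/\K(Y)$ be a homomorphism whose class in $\KK^1(C,I)$ is zero. Then some unitary $Y\oplus(\cH\otimes I)\to\cH\otimes I$ carries $\tau\oplus\lambda$ to $\lambda$ modulo compact operators. In particular, $\tau\oplus\lambda$ lifts to a representation.
\item Every element of $\KK(C,I)$ is the class of a Cuntz pair $(\psi,\lambda)$.
\item If a Cuntz pair $(\phi,\psi)$ has class zero, there are unitaries $u_n$, with $u_n-1$ compact, such that $u_n(\psi\oplus\lambda)(c)u_n^*\to(\phi\oplus\lambda)(c)$ for all $c\in C$.
\end{enumerate}

\section{Extensions}

The first lemma removes two-dimensional cells. For normal elements, the idea is due to Friis and R\o rdam \cite{FR}.

\begin{lemma}\label{lem:holes}
Let $\phi\colon D\to B$ be a homomorphism, where $B$ has stable rank one. Let $J_1,\dots,J_m$ be pairwise orthogonal ideals of $D$ with $\Kk_0(\phi|_{J_j})=0$. Suppose that there are closed rectangles $\Delta_j$ and homomorphisms $r_j\colon D\to\CC(\Delta_j,\M_{k_j})$ that map $J_j$ isomorphically onto $\CC_0(\operatorname{int}\Delta_j,\M_{k_j})$. Then there is a homomorphism $\psi\colon D\to B$ that vanishes on every $J_j$ and satisfies
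\[
\|\psi(d)-\phi(d)\|\le2\max_j\operatorname{diam}\big(r_j(d)(\Delta_j)\big)\quad\text{for all }d\in D.
\]
\end{lemma}
\begin{proof}
Let $B_j$ be the hereditary subalgebra of $B$ generated by $\phi(J_j)$. The $B_j$ are pairwise orthogonal. The map $J_j\to B_j$ extends to a unital homomorphism $\mu_j\colon\CC(\Delta_j,\M_{k_j})\to\M(B_j)$, and $\phi(d)$ multiplies $B_j$ as $\mu_jr_j(d)$ does.

Fix $j$. Write $B_j=\M_{k_j}(H)$ and $\mu_j=\mu\otimes\mathrm{id}$, and identify $\Delta_j$ with the unit disc. The image $z\in\M(H)$ of the coordinate function is unitary modulo $H$, so it defines an extension of $\CC(\T)$ by $H$. The index of this extension is the image of the Bott class of $J_j$. That image vanishes in $\Kk_0(B)$, hence in $\Kk_0(H)$. Thus the extension has stable rank one, and there is a unitary $w\in\M(H)$ with $w-z\in H$. Restriction to the boundary of $\Delta_j$, followed by the functional calculus of $w$, is a homomorphism $\nu_j\colon\CC(\Delta_j,\M_{k_j})\to\M(B_j)$. The difference $\nu_j-\mu_j$ takes values in $B_j$ and vanishes on constant functions.

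Set $\psi=\phi+\sum_j(\nu_j-\mu_j)r_j$. This map takes values in $\phi(D)+\bigoplus_jB_j$. It agrees with $\phi$ modulo the ideal $\bigoplus_jB_j$, and it acts on that ideal as $\bigoplus_j\nu_jr_j$. Hence it is a homomorphism. If $d\in J_j$, then $r_i(d)=0$ for $i\ne j$, $\nu_jr_j(d)=0$ and $\mu_jr_j(d)=\phi(d)$, so $\psi(d)=0$. The estimate follows from the orthogonality of the $B_j$.
\end{proof}

\begin{lemma}\label{lem:point}
If $I\in\cN$ is an ideal of $E$ and $E/I\cong\C$, then $E\in\cN$.
\end{lemma}
\begin{proof}
Let $h\in E$ be a positive contraction that lifts $1$. Given a finite set $\cF\subseteq I$ and $\epsilon>0$, we show that $\cF\cup\{h\}$ is $\epsilon$-approximable. Choose continuous functions $k,g,\chi\colon\mathbb R\to[0,1]$ such that $k$ is supported in $[\frac14,\frac34]$ and equals $1$ on $[\frac38,\frac58]$, $g(0)=g(1)=1$, $gk=0$, and $\chi$ equals $0$ on $(-\infty,\frac38]$ and $1$ on $[\frac58,\infty)$.

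Let $(e_n)$ be a quasicentral approximate unit of $I$, and put
\[
t_n=\tfrac12e_n+(1-e_n)^{1/2}h(1-e_n)^{1/2}.
\]
These are positive contractions that lift $1$. Let $e$ and $t_\infty$ be the classes of the two sequences in $E_\infty$. Then $t_\infty a=a/2$ for $a\in I$. The elements $e$ and $h$ commute, and on their joint spectrum either $e=1$ or $h\in\{0,1\}$. Hence $h=\chi(t_\infty)$ wherever $t_\infty\notin(\frac38,\frac58)$. It follows that $k(t_\infty)$ acts as a unit on $I$ and on $h-\chi(t_\infty)$. So we may fix $t=t_n$ such that
\begin{equation}\label{eq:point}
\|k(t)ak(t)-a\|<\epsilon\quad\text{for all }a\in\cF':=\cF\cup\{h-\chi(t)\}\subseteq I.
\end{equation}

Let $v=\exp(2\pi it)\in1+I$ and $\ell(s)=s(1-g(s)^2)$. Each of $k$, $g$, $\ell$ takes the same value at $0$ and $1$, so we may regard them as functions on $\T$. Then $k(v)=k(t)$ and $t=g(v)tg(v)+\ell(v)$. Choose a one-dimensional subalgebra $N\subseteq I$ that almost contains $\cF'$, together with a unitary $w\in1+N$ close to $v$. Put
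\[
H=\overline{k(w)Nk(w)},\qquad t'=g(w)tg(w)+\ell(w)\in E.
\]
Since $g(w)H=0$, the self-adjoint element $t'$ multiplies $H$ into itself. Hence $\CC^*(t')+H$ is an extension by $H$ of a commutative algebra whose spectrum lies in $\mathbb R$, and so it is one-dimensional. It contains $\chi(t')$ and $k(w)Nk(w)$. If $N$ and $w$ approximate well enough, then \eqref{eq:point} shows that it contains $\cF\cup\{h\}$ to within $\epsilon$.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $I$ be an ideal of a C$^*$-algebra $E$. Then $E\in\cN$ if and only if $I\in\cN$, $E/I\in\cN$, and the index map $\Kk_1(E/I)\to\Kk_0(I)$ vanishes.
\end{theorem}
\begin{proof}
The conditions are necessary by Lemma \ref{lem:basic}. Assume that they hold, so that $E$ has stable rank one.

Suppose first that $E/I\cong\CC_0(0,1)$. Lift the generator of $E^\sim/I\cong\CC(\T)$ to a unitary $u$. Let $(e_n)$ be a quasicentral approximate unit of $I$, and put $x_n=u(1-e_n)$. The class of $(x_n)$ is a normal contraction, so it defines a unital homomorphism $\CC([-1,1]^2)\to(E^\sim)_\infty$. Divide the square by a fine grid $\Gamma$. The ideal given by each small open square maps to zero in $\Kk_0(\CC([-1,1]^2))$. By Lemma \ref{lem:holes}, the class of $(x_n)$ is close to a normal element with spectrum in $\Gamma$, and this element lifts by (S1). After passing to a subsequence, we obtain normal elements $y_n\in E^\sim$, each with spectrum in a finite grid, such that $\|y_n-x_n\|\to0$.

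Let $c_n=(1-2|y_n|)_+$. This lies in $I$ for large $n$, since $|x_n|=1$ modulo $I$. Put
\[
H_n=\overline{c_nIc_n},\qquad D_n=\CC^*(1,y_n)+H_n.
\]
The orthogonal sum of $H_n$ and $\CC_0(\{\zeta\in\operatorname{sp}(y_n)\mid|\zeta|>\frac12\})$ is an ideal of $D_n$ that belongs to $\cN$. The quotient is commutative and finite-dimensional, because a grid meets a circle in finitely many points. By Lemma \ref{lem:point}, applied repeatedly, $D_n\in\cN$.

Now $\|c_n-(2e_n-1)_+\|\to0$, so $c_nac_n\to a$ for $a\in I$. Moreover,
\[
x_n\max(|x_n|,\tfrac12)^{-1}=u\big(1-(2e_n-1)_+\big),
\]
and therefore the elements $y_n\max(|y_n|,\frac12)^{-1}+c_n^{1/2}uc_n^{1/2}$ of $D_n$ converge to $u$. As $I$ and $u$ generate $E^\sim$, we get $E^\sim\in\cN$, whence $E\in\cN$.

Suppose next that $E/I\cong\M_k(C)$, where $C$ is $\C$ or $\CC_0(0,1)$. The preimage of the corner $C$ is in $\cN$, by Lemma \ref{lem:point} or the previous case. It is a full hereditary subalgebra of $E$, hence stably isomorphic to $E$. Thus $E\in\cN$. A complex has a finite composition series with factors of this form, and the ideals of $E$ have stable rank one. So the theorem holds when $E/I$ is a complex.

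In general, write $E/I=\varinjlim N_j$ with complexes $N_j$. The pullback $N_j\oplus_{E/I}E$ is an extension of $N_j$ by $I$ with zero index map, so it is in $\cN$. The images of these pullbacks increase and have dense union in $E$.
\end{proof}

\begin{corollary}\label{cor:pullback}
Let $A,B\in\cN$, and let $\pi\colon A\to C$ and $\phi\colon B\to C$ be homomorphisms, with $\pi$ surjective. Then $B\oplus_CA\in\cN$.
\end{corollary}
\begin{proof}
The pullback is an extension of $B$ by $\ker\pi$ whose index map factors through that of $A$.
\end{proof}

\begin{corollary}\label{cor:typeI}
A separable type I C$^*$-algebra belongs to $\cN$ if and only if it has stable rank one.
\end{corollary}
\begin{proof}
Such an algebra has a composition series whose factors are stably isomorphic to algebras $\CC_0(X)$. If the stable rank is one, then $\dim X\le1$ by \cite{Rie}, so the factors are in $\cN$. Now use transfinite induction, with Theorem \ref{thm:ext} at successor ordinals and Lemma \ref{lem:basic}(i) at limit ordinals.
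\end{proof}

\section{$\CC(X)$-algebras}

For a $\CC(X)$-algebra $A$ and a closed set $Y\subseteq X$, we write $A(Y)=A/\CC_0(X\setminus Y)A$. The fibre $A(x)$ is the inductive limit of the algebras $A(Y)$ over the closed neighbourhoods $Y$ of $x$. The next proof combines an approximation by elementary fields, as in \cite{DEl}, with an induction over coordinates, as in \cite{San}.

\begin{theorem}\label{thm:CX}
Let $X$ be a finite-dimensional compact metrizable space, and let $A$ be a separable $\CC(X)$-algebra. Then $A\in\cN$ if and only if $A$ has stable rank one and all its fibres are in $\cN$.
\end{theorem}
\begin{proof}
We prove sufficiency. By allowing zero fibres, we may assume that $X=[0,1]^n$. Through the first coordinate, $A$ is a $\CC[0,1]$-algebra whose fibres are $\CC([0,1]^{n-1})$-algebras that satisfy the hypotheses. By induction, we may take $X=[0,1]$.

Fix a finite set $\cF\subseteq A$ and $\epsilon>0$. By (S2) and compactness, there are a partition $0=x_0<\dots<x_m=1$, complexes $N_i$, homomorphisms $\phi_i\colon N_i\to A([x_{i-1},x_i])$, and elements $b_{i,f}\in N_i$, such that $\phi_i(b_{i,f})$ is within $\epsilon$ of the image of $f$, for $f\in\cF$.

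Let $0<i<m$. Since $A(x_i)\in\cN$, (S2) gives a complex $M_i$ and homomorphisms
\[
\alpha_i\colon N_i\to M_i,\qquad\beta_i\colon N_{i+1}\to M_i,\qquad\psi_i\colon M_i\to A(x_i)
\]
such that $\psi_i\alpha_i$ and $\psi_i\beta_i$ are as close as we wish to the evaluations at $x_i$ of $\phi_i$ and $\phi_{i+1}$. Lift $\psi_i$ to a neighbourhood of $x_i$. For small $\eta>0$, the approximations persist on $[x_i-2\eta,x_i]$ and $[x_i,x_i+2\eta]$, respectively. Also, both $\psi_i\alpha_i(b_{i,f})$ and $\psi_i\beta_i(b_{i+1,f})$ are within $\epsilon$ of $f$ on $Y_i'=[x_i-\eta,x_i+\eta]$.

Over $Y=[x_i-2\eta,x_i-\eta]$, (S3) gives a short path from $\phi_i$ to $\psi_i\alpha_i$. Parametrise it by $Y$, and compose with the multiplication map $\CC(Y)\otimes A(Y)\to A(Y)$. In this way we modify $\phi_i$ over $Y$ so that it agrees with $\psi_i\alpha_i$ at $x_i-\eta$. Similarly, we make $\phi_{i+1}$ agree with $\psi_i\beta_i$ at $x_i+\eta$. The approximations to within $\epsilon$ can be retained.

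Let $Y_1,\dots,Y_m$ be the closed intervals that remain when the interiors of the $Y_i'$ are removed. Let $D$ be the algebra of families $g_i\in\CC(Y_i,N_i)$, $h_i\in\CC(Y_i',M_i)$ with
\[
h_i(x_i-\eta)=\alpha_i(g_i(x_i-\eta)),\qquad h_i(x_i+\eta)=\beta_i(g_{i+1}(x_i+\eta)).
\]
The algebra $A$ is the iterated pullback of its restrictions to these intervals. Hence the $\phi_i$ and $\psi_i$ define a $\CC[0,1]$-linear homomorphism $\phi\colon D\to A$. Let $d_f\in D$ be equal to $b_{i,f}$ on $Y_i$ and linear on each $Y_i'$. Then $\|\phi(d_f)-f\|<\epsilon$.

The product of one of our intervals with an edge of the corresponding complex is a rectangle. Divide all these rectangles into small ones, on which each $d_f$ varies by less than $\epsilon$. A small rectangle $[a,b]\times[c,d]$ gives an ideal $J\cong\CC_0((a,b)\times(c,d),\M_k)$ of $D$, and $\phi(J)\subseteq\CC_0(a,b)A$. The composite $J\to A([a,b])$ factors through the null-homotopic inclusion of $J$ in $\CC_0([a,b]\times(c,d),\M_k)$. Since $\CC_0(a,b)A$ embeds as an ideal of $A([a,b])$, which has stable rank one, it follows that $\Kk_0(\phi|_J)=0$.

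Lemma \ref{lem:holes} now gives $\psi\colon D\to A$ that vanishes on all these ideals and satisfies $\|\psi(d_f)-f\|<3\epsilon$. The algebra $\psi(D)$ is one-dimensional, so $A\in\cN$.
\end{proof}

\section{$\cZ$-stable algebras}

Given ideals $I_1,\dots,I_m$ of a C$^*$-algebra $E$, we put
\[
E^\sharp=\K\Big(E\oplus\bigoplus_{k=1}^m\cH\otimes I_k\Big)\rtimes\bigoplus_{k=1}^m\cB(\cH).
\]
Here the $k$th copy of $\cB(\cH)$ acts on $\cH\otimes I_k$ and annihilates the other summands. We regard $E=\K(E)$ as a subalgebra of $E^\sharp$. The following theorem is proved in Section 6.

\begin{theorem}\label{thm:stable}
Let $E$ have stable rank one, let $I_1,\dots,I_m$ be ideals of $E$, and put $J_k=\sum_{j>k}I_j$ for $0\le k\le m$. Let $D$ be separable and subhomogeneous, with ideals $D_1,\dots,D_m$, and let $\phi\colon D\to E$ be a homomorphism. Suppose that:
\begin{enumerate}[{\rm (a)}]
\item $\Kk_0(J_{k-1}/J_k)$ is torsion-free for all $k$;
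\item $\phi(D_k)I_k\subseteq J_k$ for all $k$;
\item if $j<k$, then $D_k\subseteq D_j$ or $I_j\cap I_k\subseteq J_k$;
\item the induced map $D\to E/J_0$ factors through an algebra in $\cN$.
\end{enumerate}
Then, for every finite set $\cF\subseteq D$ and $\epsilon>0$, there are representations $\theta_k\colon D\to\cB(\cH)$ with $\theta_k(D_k)=0$ such that the set $\{\phi(f)+(\theta_k(f))_k\mid f\in\cF\}$ is $\epsilon$-approximable in $E^\sharp$.
\end{theorem}

We shall choose the ideals so that the representations $\theta_k$ can be recovered inside the algebra. This uses a familiar form of Glimm's lemma. We write c.p.c.\ for completely positive and contractive. Recall that c.p.c.\ order zero maps on a finite-dimensional algebra $R$ correspond to homomorphisms on the projective algebra $\CC_0(0,1]\otimes R$.

\begin{lemma}\label{lem:excise}
Let $D$ be separable, let $\pi\colon D\to\M_n$ be an irreducible representation, let $\cF\subseteq D$ be finite, and let $\delta>0$. There are a c.p.c.\ order zero map $c\colon\M_n\to D$ and $a\in D_+$ such that $c(e_{11})a=a$, $\pi(a)\ne0$, and
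\begin{equation}\label{eq:excise}
\|fc(1)-c(\pi(f))\|<\delta,\qquad\|c(1)f-c(\pi(f))\|<\delta\qquad(f\in\cF).
\end{equation}
\end{lemma}
\begin{proof}
Let $c'$ be a c.p.c.\ order zero section of $\pi$, and let $(e_j)$ be a quasicentral approximate unit of $\ker\pi$. The map $z\mapsto((1-e_j)c'(z))_j$ into $D_\infty$ has order zero. The associated homomorphism $\mu$ satisfies $d\mu(g\otimes z)=\mu(g\otimes\pi(d)z)$ for all $d\in D$, and $\pi_\infty\mu$ is evaluation at $1$. Lift $\mu$ to homomorphisms $\mu_j$ into $D$. Choose positive contractions $g,g'\in\CC_0(0,1]$ with $gg'=g'$ and $g'(1)=1$. For large $j$, take $c=\mu_j(g\otimes\cdot\,)$ and $a=\mu_j(g'\otimes e_{11})$.
\end{proof}

\begin{proposition}\label{prop:pad}
Let $A$ be a unital separable C$^*$-algebra of stable rank one whose quotients have torsion-free $\Kk_0$-groups. Let $D\subseteq A$ be a unital subhomogeneous subalgebra, let $\cF\subseteq D$ be finite, and let $\delta>0$. Then there are irreducible representations $\pi_i\colon D\to\M_{n_i}$, $1\le i\le r$, with $c_i$ and $a_i$ as in Lemma \ref{lem:excise}, and an integer $l$, with the following property. Put
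\[
R=\bigoplus_i\M_{n_i},\qquad\pi=\bigoplus_i\pi_i,\qquad Y=A\oplus\bigoplus_i\C^{n_i}\otimes\C^l\otimes\overline{a_iA},
\]
and let $R$ act on $Y$ through the factors $\C^{n_i}$, and as zero on $A$. Then $\{f+\pi(f)\mid f\in\cF\}$ is $8\delta$-approximable in $\K(Y)\rtimes R$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:excise} to one representative $\sigma$ of each class of irreducible representations of $D$, obtaining $c_\sigma$ and $a_\sigma$. The space of unital homomorphisms $\rho\colon D\to\M_n$ is compact. Each $\rho$ has an open neighbourhood consisting of those $\rho'$ that are within $\delta$ of $\rho$ on $\cF$ and satisfy $\rho'(a_\sigma)\ne0$ for every irreducible summand $\sigma$ of $\rho$. As $D$ is subhomogeneous, we obtain finitely many $\pi_1,\dots,\pi_r$, with associated $c_i$ and $a_i$, such that:
\begin{enumerate}
\item[$(*)$] every irreducible representation $\rho$ of $D$ is within $\delta$, on $\cF$, of a unitary conjugate of a direct sum of copies of those $\pi_i$ for which $\rho(a_i)\ne0$.
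\end{enumerate}

Let $A_i$ be the ideal of $A$ generated by $a_i$. List the subsets of $\{1,\dots,r\}$ as $S_1=\varnothing,S_2,\dots,S_m$, in order of non-decreasing size. Let $I_k=\bigcap_{i\in S_k}A_i$, with $I_1=A$, and let $D_k$ be the ideal of $D$ generated by the $a_i$ with $i\notin S_k$.

We check the hypotheses of Theorem \ref{thm:stable} for the inclusion $D\subseteq A$. Condition (a) holds because $J_{k-1}/J_k$ is an ideal of $A/J_k$, and (d) holds because $J_0=A$. If $i\notin S_k$, then $A_i\cap I_k$ corresponds to a larger set than $S_k$, so it is contained in $J_k$. This gives (b), and it gives (c) when $S_j\not\subseteq S_k$. If $S_j\subseteq S_k$, then $D_k\subseteq D_j$.

Apply the theorem to $\cF\cup\{1\}$, with a tolerance much smaller than $\delta$, and write $\theta=(\theta_k)_k$. After conjugation by a unitary close to $1$, the approximating algebra contains the projection $1_A+\theta(1)$, and we cut down by this projection. Thus we may replace the $k$th copy of $\cH$ by $\cH_k=\theta_k(1)\cH$, and assume that $\theta_k$ is unital. We have a complex $N$, a homomorphism $\beta\colon N\to A^\sharp$, and elements $y_f\in N$ with
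\[
\|\beta(y_f)-(f+\theta(f))\|<\delta\qquad(f\in\cF).
\]

We next pass to finite-dimensional spaces. By Voiculescu's theorem \cite{Voi}, a representation of a separable C$^*$-algebra on a separable space is approximately unitarily equivalent, with compact differences, to a direct sum of irreducible representations and a zero representation. So we may assume that each $\theta_k$ is a direct sum of irreducible representations that vanish on $D_k$. The same theorem applies to the component $\beta_k\colon N\to\cB(\cH_k)$ of $\beta$. It gives finite-rank projections $p_{k,j}$ that tend strongly to $1$ as $j\to\infty$ and asymptotically commute with $\beta_k(N)$. After a perturbation, $p_{k,j}\le q_{k,j}$ for finite-rank projections $q_{k,j}$ that commute with $\theta_k(D)$.

The projections $P_j=1_A+(p_{k,j})_k$ asymptotically commute with $\beta(N)$. By (S1), there are homomorphisms $\beta^{(j)}\colon N\to P_jA^\sharp P_j$ that are asymptotically equal to $P_j\beta(\cdot)P_j$. Fix a large $j$ and omit it from the projections. Then $\|[p_k,\theta_k(f)]\|<2\delta$ for $f\in\cF$. Therefore the orthogonal sum
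\[
\beta^{(j)}(N)\oplus\bigoplus_k\cB((q_k-p_k)\cH_k)
\]
contains each $f+(q_k\theta_k(f))_k$ to within $3\delta$. It lies in $G\rtimes R'$, where
\[
G=\K\Big(A\oplus\bigoplus_kq_k\cH_k\otimes I_k\Big),\qquad R'=\bigoplus_k\cB(q_k\cH_k).
\]

By $(*)$, the representation $q_k\theta_k$ is within $\delta$ on $\cF$ of $\theta_k'\pi$, for a unital homomorphism $\theta_k'\colon R\to\cB(q_k\cH_k)$ that vanishes on $\M_{n_i}$ for $i\notin S_k$. Lemma \ref{lem:cyl}, applied to $(\theta_k')_k\colon R\to R'$, shows that $\{f+\pi(f)\mid f\in\cF\}$ is $8\delta$-approximable in $G\rtimes R$.

Finally, $I_k\subseteq A_i$ for $i\in S_k$. Also $\cH\otimes A_i\cong\cH\otimes\overline{a_iA}$, since $\overline{a_iA}$ is a full, countably generated Hilbert $A_i$-module (\cite{MP}). Hence the module that defines $G$ embeds $R$-equivariantly in $A\oplus\bigoplus_i\C^{n_i}\otimes\cH\otimes\overline{a_iA}$, by a map that is the identity on $A$. The split extension associated with the latter module is the inductive limit of the algebras $\K(Y)\rtimes R$ as $l\to\infty$. Now apply (S2).
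\end{proof}

We use three facts about the Razak--Jacelon algebra $\cW$. It is simple, projectionless and KK-contractible, with a unique tracial state (\cite{Jac}). It has a trace-preserving embedding in $\cZ$, by Theorem 1.0.1 and Section 6 of \cite{Rob}. Lastly, $A\otimes\cW\in\cN$ for every separable locally subhomogeneous $A$ (\cite{ENST}).

\begin{theorem}\label{thm:main}
Let $A$ be a separable, $\cZ$-stable, locally subhomogeneous C$^*$-algebra. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $A$ is an inductive limit of one-dimensional NCCW complexes.
\item $A$ has stable rank one, and $\Kk_0(A/I)$ is torsion-free for every ideal $I$ of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:basic} shows that (i) implies (ii). Assume (ii). The algebra $A^\sim\otimes\cZ$ is a split extension of $\cZ$ by $A\otimes\cZ\cong A$, and its quotients have the form $(A^\sim/I)\otimes\cZ$. So it satisfies all the hypotheses, and we may assume that $A$ is unital.

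Let $\cF$ be a finite subset of a unital subhomogeneous subalgebra of $A$, and let $\delta>0$. We show that $\cF\otimes1$ is $11\delta$-approximable in $A\otimes\cZ$. This suffices, because $a\mapsto a\otimes1$ is approximately unitarily equivalent to an isomorphism $A\to A\otimes\cZ$ (\cite[Theorem 2.2]{TW}). Let $\pi_i$, $c_i$, $a_i$, $l$, $R$ and $Y$ be given by Proposition \ref{prop:pad}.

Regard $\cW$ as a subalgebra of $\cZ$ through a trace-preserving embedding, and let $b\in\cW$ be strictly positive of norm one. Its spectrum is $[0,1]$, and its spectral measure for the trace $\tau$ of $\cZ$ has no atom at $0$. By functional calculus, choose pairwise orthogonal positive contractions $w_1,\dots,w_r\in\cW$ and non-zero positive elements $w_i'\in\cW$ with $w_iw_i'=w_i'$. Let $t=(1-b/\eta)_+\in\cW^\sim$, with $\eta>0$ so small that $l\,d_\tau(t)<d_\tau(w_i')$ for all $i$. By strict comparison, $l[t]\le[w_i']$ in $\Cu(\cZ)$. As $\cZ$ has stable rank one, \cite[Theorem 3]{CEI} provides $x_{i,1},\dots,x_{i,l}\in\cZ$ with
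\begin{equation}\label{eq:x}
x_{i,s}^*x_{i,s'}=\delta_{s,s'}t,\qquad w_ix_{i,s}=x_{i,s}.
\end{equation}

Put $P=A\otimes\cW^\sim\subseteq A\otimes\cZ$. Define a c.p.c.\ order zero map $\Phi\colon R\to A\otimes\cW$ by $\Phi(z)=\sum_ic_i(z_i)\otimes w_i$, and put $h=\Phi(1)$. Let $CR=\CC_0(0,1]\otimes R$, let $\iota$ be the identity function on $(0,1]$, and let $\mu\colon CR\to A\otimes\cW$ be the homomorphism with $\mu(\iota\otimes z)=\Phi(z)$. Consider the Hilbert $P$-module
\[
X=\overline{(1-h)P}\ \oplus\ \bigoplus_i\C^{n_i}\otimes\C^l\otimes\overline{(a_i\otimes t^{1/2})P}.
\]
Let $CR$ act on the first summand through $\mu$, whose image commutes with $h$, and on the other summands through evaluation at $1$. Put $E=\K(X)\rtimes CR$. We construct homomorphisms
\[
A\otimes\cZ\xleftarrow{\ \Psi\ }E\xrightarrow{\ Q\ }\K(Y)\rtimes R.
\]

Define $V\colon X\to A\otimes\cZ$ to be the inclusion on the first summand, and on the other summands by
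\[
V\big(\xi_j\otimes\xi_s\otimes(a_i\otimes t^{1/2})p\big)=\big(c_i(e_{j1})a_i\otimes x_{i,s}\big)p\qquad(p\in P),
\]
where $\xi_j$ and $\xi_s$ are standard basis vectors. By \eqref{eq:x} and the relation $c_i(e_{11})a_i=a_i$, the map $V$ preserves inner products on the sum of these other summands. For the same reasons,
\[
\Phi(z)\big(c_i(e_{j1})a_i\otimes x_{i,s}\big)=c_i(z_ie_{j1})a_i\otimes x_{i,s}\qquad(z\in R).
\]
In particular, $h$ acts as a unit on their images, which are therefore orthogonal to $\overline{(1-h)P}$. Thus $V(\xi)^*V(\xi')=\langle\xi,\xi'\rangle$ and $V(g\xi)=\mu(g)V(\xi)$ for all $\xi,\xi'\in X$ and $g\in CR$. Consequently, there is a homomorphism $\Psi$ that equals $\mu$ on $CR$ and sends the operator $\xi\langle\xi',\cdot\,\rangle$ to $V(\xi)V(\xi')^*$.

The quotient map $P\to A$ annihilates $\mu(CR)$ and sends $a_i\otimes t^{1/2}$ to $a_i$. So it carries $X$ onto $Y$. Together with evaluation at $1$, it induces the surjection $Q$. We have
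\[
\ker Q=J\rtimes(\CC_0(0,1)\otimes R),
\]
where $J$ is a hereditary subalgebra of a matrix algebra over $A\otimes\cW$. Since $A\otimes\cW$ is in $\cN$ and has trivial K-theory, $J\in\cN$ and $\Kk_0(J)=0$. Hence $\Kk_0(\ker Q)=0$, and $\ker Q\in\cN$ by Theorem \ref{thm:ext}. By the same theorem, $Q^{-1}(N)\in\cN$ for every subalgebra $N\in\cN$ of $\K(Y)\rtimes R$.

For $f\in\cF$, consider the element
\[
\tilde f=(1-h)(f\otimes1)(1-h)+(2\iota-\iota^2)\otimes\pi(f)
\]
of $E$, where the first term is a compact operator on $\overline{(1-h)P}$. Then $Q(\tilde f)=f+\pi(f)$. By Proposition \ref{prop:pad} and the previous paragraph, $\{\tilde f\mid f\in\cF\}$ is $8\delta$-approximable in $E$. Write $\Phi_f=\Phi(\pi(f))$. Then
\[
\Psi(\tilde f)-f\otimes1=\big(\Phi_f-h(f\otimes1)\big)+\big(\Phi_f-(f\otimes1)h\big)+h\big((f\otimes1)h-\Phi_f\big).
\]
Each of the three terms has norm less than $\delta$, by \eqref{eq:excise} and the orthogonality of the $w_i$. Therefore $\cF\otimes1$ is $11\delta$-approximable in $A\ot\cZ$, as required.
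\end{proof}

\begin{remark}
{\rm The hypothesis of $\cZ$-stability cannot be omitted. Villadsen's simple AH algebra from \cite{Vil} has stable rank one and torsion-free $\Kk_0$-group, but its semigroup of projections is perforated. This semigroup is unperforated for complexes, hence for all algebras in $\cN$.}
\end{remark}

\section{Examples}

\subsection*{UHF-stable algebras}

Every quotient of a $\mathcal Q$-stable algebra is $\mathcal Q$-stable, so its $\Kk_0$-group is a rational vector space. Thus stable rank is the only obstruction in this case.

\begin{corollary}
Let $A$ be separable and locally subhomogeneous. Then $A\otimes\mathcal Q\in\cN$ if and only if $A\otimes\mathcal Q$ has stable rank one.
\end{corollary}

\subsection*{Nuclear algebras}

The next result assumes no approximation by subhomogeneous algebras. It applies, for instance, to algebras with finitely many ideals.

\begin{corollary}\label{cor:nuclear}
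Let $A$ be separable, nuclear and $\cZ$-stable. Suppose that $A$ has a composition series whose factors have finite-dimensional Hausdorff primitive ideal spaces. Then $A\in\cN$ if and only if $A$ has stable rank one and each simple subquotient of $A$ satisfies the UCT and has torsion-free $\Kk_0$-group.
\end{corollary}
\begin{proof}
Necessity follows from Lemma \ref{lem:basic}. Conversely, a simple, separable, nuclear, $\cZ$-stable, stably finite algebra that satisfies the UCT is an inductive limit of subhomogeneous algebras. This is a consequence of the classification theorem (see \cite{GLN} for an account that includes the non-unital case). So the simple subquotients of $A$ are in $\cN$, by Theorem \ref{thm:main}. By the Dauns--Hofmann theorem, each factor of the composition series is a $\CC(X)$-algebra with simple or zero fibres, where $X$ is the one-point compactification of its primitive ideal space. Apply Theorem \ref{thm:CX}, and conclude as in Corollary \ref{cor:typeI}.
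\end{proof}

\subsection*{Classification by the Cuntz semigroup}

Robert's theorem asks that each building block have trivial $\Kk_1$-group. It is enough to ask this of the limit.

\begin{proposition}\label{prop:K1}
If $A\in\cN$ and $\Kk_1(A)=0$, then $A\otimes\K$ is an inductive limit of complexes with trivial $\Kk_1$-group.
\end{proposition}
\begin{proof}
We may assume that $A$ is stable. By (S2) and an approximate intertwining, it suffices to show that each homomorphism $\beta\colon N\to A$, with $N$ as in \eqref{eq:nccw}, is a limit of homomorphisms that factor through complexes with trivial $\Kk_1$-group.

Let $M$ consist of the triples $(g,a,c)\in\CC([0,1],\M_2(R_1))\oplus R_0\oplus R_1$ with
\[
g(0)=\operatorname{diag}(\phi_0(a),0),\qquad g(1)=\operatorname{diag}(\phi_1(a),c).
\]
Then $M$ is a complex with $\Kk_1(M)=0$. It contains $N$ as a full hereditary subalgebra of the kernel of $q\colon(g,a,c)\mapsto c$. The action of $M$ on the Hilbert $A$-module $\overline{MN}\otimes_\beta A$ factors through $q$ modulo compact operators, and $\KK^1(R_1,A)=0$. Let $\lambda$ be a standard representation of $R_1$. By (A1), we obtain a representation $\psi$ of $M$ on $\cH\otimes A$ such that $\psi-\lambda q$ takes compact values. Moreover, $\psi|_N$ and $\beta$ are intertwined by a unitary between their essential submodules. As $A$ is stable and has stable rank one, they are approximately unitarily equivalent once $A\otimes\K$ is identified with $A$.

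Add a second copy of $\cH$, on which $M$ acts as zero and $\C$ acts unitally. In the resulting representation of $R_1\oplus\C$, all minimal projections have infinite rank. So it extends to a matrix algebra $\M_k$ that contains $R_1\oplus\C$ with multiplicity one. This gives a homomorphism $M\oplus\C\to(A\otimes\K)\rtimes\M_k$. Apply Lemma \ref{lem:cyl} to it, with $R=0$. The complex $N'$ so obtained is the mapping cone of $M\oplus\C\to\M_k$. That map is surjective on $\Kk_0$, whence $\Kk_1(N')=0$. By Lemma \ref{lem:cyl}(i) and (S1), $\psi|_N$ is a limit of homomorphisms that factor through $N'$.
\end{proof}

Write $\Cu^\sim$ for Robert's augmented Cuntz semigroup, and $s_A$ for a strictly positive element of $A$.

\begin{corollary}
Let $A$ and $B$ be separable C$^*$-algebras of stable rank one with $\Kk_1(A)=\Kk_1(B)=0$. Suppose that each is either of type I, or is $\cZ$-stable and locally subhomogeneous with torsion-free $\Kk_0$-group in every quotient. Then $A\cong B$ if and only if
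\[
(\Cu^\sim(A),[s_A])\cong(\Cu^\sim(B),[s_B]).
\]
If $A$ and $B$ are unital, then $A\cong B$ if and only if $(\Cu(A),[1_A])\cong(\Cu(B),[1_B])$.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:typeI}, Theorem \ref{thm:main} and Proposition \ref{prop:K1}, both algebras are stably isomorphic to inductive limits of complexes with trivial $\Kk_1$-group. For such a domain and a codomain of stable rank one, \cite[Theorem 1.0.1]{Rob} lifts every morphism of augmented Cuntz semigroups that respects the scales, uniquely up to approximate unitary equivalence. Elliott's intertwining argument then gives the isomorphism. For unital algebras, $\Cu^\sim$ is determined by $\Cu$ (\cite[Section 3.1]{Rob}).
\end{proof}

\section{Approximation after adding representations}

It remains to prove Theorem \ref{thm:stable}. We lift a factorisation through $\cN$ across one ideal at a time, so that only ordinary KK-theory is needed. Lifting homomorphisms by means of absorbing extensions and stable uniqueness is a familiar method; see \cite{Sch} and \cite{CGSTW}. In our situation, Theorem \ref{thm:ext} allows us to remove the obstructions by enlarging the intermediate algebra within $\cN$.

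\begin{proposition}\label{prop:step}
Let $E$ have stable rank one, and let $I$ be an ideal of $E$ with $\Kk_0(I)$ torsion-free. Let $D$ be separable and subhomogeneous, let $D_0$ be an ideal of $D$, and let $\phi\colon D\to E$ be a homomorphism with $\phi(D_0)I=0$. Suppose that the induced map $D\to E/I$ factors through an algebra in $\cN$. Then there are $C\in\cN$, a representation $\lambda\colon C\to\cB(\cH)$, and a homomorphism $\gamma\colon D\to C$ with $\gamma(D_0)=0$, such that the following holds. If
\[
E_1=\K(E\oplus(\cH\otimes I))\rtimes C,
\]
where $C$ acts through $0\oplus\lambda$, then $\phi+\gamma\colon D\to(E_1)_\infty$ factors through an algebra in $\cN$.
\end{proposition}
\begin{proof}
Write the given factorisation as $D\xrightarrow{\alpha}N\xrightarrow{\beta}E/I$. Stable rank one and torsion-freeness of $\Kk_0$ are separably inheritable (see \cite[II.8.5]{Bl06}). Replacing $E$ by a suitable subalgebra, and $I$ by its intersection with that subalgebra, we may assume that $E$ is separable.

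Let $\bar D=D/D_0$, and let $\bar N$ be the quotient of $N$ by the ideal generated by $\alpha(D_0)$. Then $\alpha$ induces $\bar\alpha\colon\bar D\to\bar N$. The algebra $\bar D$ embeds in a finite direct sum of matrix algebras over the continuous functions on the Cantor set. By adding this AF algebra to $N$ as a direct summand on which $\beta$ vanishes, we may assume that $\bar\alpha$ is injective. Since $\phi(D_0)I=0$, the map $\phi$ induces $\bar\phi\colon\bar D\to\M(I)$, and the composite of $\beta$ with the Busby map of $E$ induces $\tau\colon\bar N\to\M(I)/I$. Clearly $\bar\phi$ lifts $\tau\bar\alpha$. The index map of $\tau$ is zero, because $\Kk_1(N)\to\Kk_1(\bar N)$ is onto and $E$ has stable rank one.

Choose a non-zero $B\in\cN$ with $\Kk_*(B)\cong\Kk_*(I)$. One may take the direct sum of $\CC_0(0,1]$, an AF algebra that realises the torsion-free group $\Kk_0(I)$, and an inductive limit of non-unital dimension drop algebras that realises $\Kk_1(I)$ (\cite[Chapter 13]{RLL}). By the UCT, some $\kappa\in\KK(B,I)$ induces an isomorphism on K-theory. The Kasparov product with $\kappa$ is then an isomorphism $\KK^*(T,B)\to\KK^*(T,I)$ for $T=\bar N$ and $T=\bar D$. Let $\lambda_0$ be a standard representation of $\bar N$.

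We first remove the obstruction to lifting $\tau$. Choose a Busby map $\sigma$ of an extension of $\bar N$ by $B\otimes\K$ such that $[\sigma]\otimes\kappa=[\tau]$. Then $[\sigma\bar\alpha]\otimes\kappa=[\tau\bar\alpha]=0$, so $[\sigma\bar\alpha]=0$. Let
\[
0\to B\otimes\K\to C_1\xrightarrow{\ q\ }\bar N\to0
\]
be the extension with Busby map $\sigma\oplus\lambda_0$. By (A1), there is a homomorphism $\gamma_1\colon\bar D\to C_1$ with $q\gamma_1=\bar\alpha$. The index map of this extension is zero, since that of $\tau$ is. Hence $C_1\in\cN$, by Theorem \ref{thm:ext}. Moreover $[\sigma q]=0$, so $[\tau q]=0$. Let $\lambda_1$ be a standard representation of $C_1$. By (A1) again, $\tau q\oplus\lambda_1$ lifts to a representation $\psi_1$ of $C_1$ on $I\oplus(\cH\otimes I)$.

We next remove the obstruction to uniqueness, which is the class
\[
\xi=[\bar\phi\oplus\lambda_1\gamma_1,\ \psi_1\gamma_1]\in\KK(\bar D,I).
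\]
Write $\xi=\zeta\otimes\kappa$. By (A2), $\zeta$ is the class of a Cuntz pair $(\chi,\lambda_0\bar\alpha)$ on $\cH\otimes B$. Let $C_2=(B\otimes\K)\rtimes\bar N$, with the action given by $\lambda_0$. Then $C_2\in\cN$, and $\gamma_2=(\chi-\lambda_0\bar\alpha)+\bar\alpha$ is a homomorphism $\bar D\to C_2$. The maps $b+n\mapsto b+\lambda_0(n)$ and $b+n\mapsto\lambda_0(n)$ form a Cuntz pair on $C_2$, and its class $\omega\in\KK(C_2,B)$ satisfies $\gamma_2^*\omega=\zeta$. Represent $\omega\otimes\kappa$ by a Cuntz pair $(\psi_2,\lambda_2)$ on $\cH\otimes I$, with $\lambda_2$ standard. Then $[\psi_2\gamma_2,\lambda_2\gamma_2]=\xi$.

Put $C=C_1\oplus C_2$, $\gamma=(\gamma_1,\gamma_2)$, $\lambda=\lambda_1\oplus\lambda_2$ and $\psi=\psi_1\oplus\psi_2$. Then
\[
[\bar\phi\oplus\lambda\gamma,\ \psi\gamma]=\xi-\xi=0.
\]
Add one more standard representation of $C$ to both $\lambda$ and $\psi$, and identify the space of $\lambda$ with $\cH$. Since $\gamma$ is injective on $\bar D$, (A3) gives unitaries $u_n\in1+G$, where $G=\K(I\oplus(\cH\otimes I))$, such that
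\begin{equation}\label{eq:unique}
u_n\psi\gamma(d)u_n^*\to\bar\phi(d)\oplus\lambda\gamma(d)\qquad(d\in\bar D).
\end{equation}

Regard $\gamma$ as a map on $D$. The algebra $N'=(N\oplus_{\bar N}C_1)\oplus C_2\subseteq N\oplus C$ is in $\cN$, by Corollary \ref{cor:pullback}, and $\alpha'=(\alpha,\gamma)$ maps $D$ into it. Now $G$ is an ideal of $E_1$ with quotient $(E/I)\oplus C$, so $E_1$ is the pullback of $\M(G)$ and $(E/I)\oplus C$ over $\M(G)/G$. For $(y,c)\in N'$ with $c=(c_1,c_2)$, the elements $\psi(c)$ and $(\beta(y),c)$ have the same image in $\M(G)/G$, namely $\tau q(c_1)\oplus\lambda(c)$. They therefore define a homomorphism $\beta'\colon N'\to E_1$.

For $d\in D$, the elements $u_n\beta'\alpha'(d)u_n^*$ and $\phi(d)+\gamma(d)$ agree modulo $G$. By \eqref{eq:unique}, their difference tends to zero. Thus $(\operatorname{Ad}u_n\circ\beta')_n\colon N'\to(E_1)_\infty$, composed with $\alpha'$, is the required factorisation.
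\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We use induction on $m$. If $m=0$, then $J_0=0$ and the assertion follows from (d).

Let $m\ge1$. Apply Proposition \ref{prop:step} to the algebra $E/J_1$, its ideal $J_0/J_1$, and the ideal $D_1$ of $D$. Its hypotheses hold by (a), (b) and (d), since $J_0=I_1+J_1$. We obtain $C$, $\lambda$ and $\gamma$. Put
\[
X=E\oplus(\cH\otimes I_1),\qquad E'=\K(X)\rtimes C,\qquad\phi'=\phi+\gamma,
\]
and let $I_k'=\K(XI_k)$ for $2\le k\le m$. The corresponding sums are $J_k'=\K(XJ_k)$. The algebra $E'$ has stable rank one, and $E'/J_1'$ is the algebra $E_1$ of the proposition.

We check (a)--(c) for $E'$, $\phi'$ and the indices $2,\dots,m$. Condition (a) holds because $J_{k-1}'/J_k'$ is a hereditary subalgebra of $(J_{k-1}/J_k)\otimes\K$. Condition (c) is immediate. For (b), let $d\in D_k$. Then $\phi(d)I_k\subseteq J_k$. By (c) with $j=1$, either $\gamma(d)=0$ or $I_1I_k\subseteq J_k$. In both cases $\phi'(d)XI_k\subseteq XJ_k$, so $\phi'(d)I_k'\subseteq J_k'$.

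These three conditions pass to $E'_\infty$ and its ideals $(I_k')_\infty$; for (a), see Section 1.1. Condition (d) also holds for $E'_\infty$, by the conclusion of Proposition \ref{prop:step}. By the inductive hypothesis, there are representations $\theta_2',\dots,\theta_m'$, with $\theta_k'(D_k)=0$, such that
\[
\{\phi'(f)+(\theta_k'(f))_{k\ge2}\mid f\in\cF\}
\]
is $\epsilon$-approximable in $(E'_\infty)^\sharp$. The natural map $E'_\infty\otimes\K\to(E'\otimes\K)_\infty$ induces a homomorphism $(E'_\infty)^\sharp\to((E')^\sharp)_\infty$ that is the identity on $(E')^\sharp$. Hence this set is $\epsilon$-approximable in
\[
(E')^\sharp=\K\Big(X\oplus\bigoplus_{k\ge2}\cH\otimes XI_k\Big)\rtimes\Big(C\oplus\bigoplus_{k\ge2}\cB(\cH)\Big).
\]
Finally, $XI_k$ is a submodule of $(\C\oplus\cH)\otimes I_k$. Identifying $\cH\otimes(\C\oplus\cH)$ with $\cH$, we get a homomorphism $(E')^\sharp\to E^\sharp$ that is the identity on $E$, equals $\lambda$ on $C$, and is $T\mapsto T\otimes1$ on each copy of $\cB(\cH)$. The representations $\theta_1=\lambda\gamma$ and $\theta_k=\theta_k'\otimes1$, for $k\ge2$, therefore have the required property.
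\end{proof}

\end{document}
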